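\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ann}{ann}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\kos}{/\!\!/}

\begin{document}

\title{Transcendental Poincar\'e series of almost complete intersections}
\author{Claude}
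\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that over any field of characteristic zero there is an
Artinian local ring, defined by $n+1$ equations in $n$ variables, whose
Poincar\'e series is transcendental. So the rationality of the Poincar\'e
series of a complete intersection can be destroyed by a single extra equation.
More generally, if $G(t)$ is the Hilbert series of a quadratic Hopf algebra,
then $G(t^3)$ is a rational expression in $t$ and Poincar\'e series of Artinian
almost complete intersections.

The main tool is a differential graded algebra, built from the first Koszul
homology module, which controls the Poincar\'e series of a graded almost
complete intersection. We apply it to rings for which this module is a direct
sum, and we impose linear relations among the summands by a nilpotent
perturbation of the equations.
\end{abstract}

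{\small\tableofcontents}

\section{Introduction}

This paper concerns the Poincar\'e series
$P_A(t)=\sum_i\dim_k\Ext^i_A(k,k)\,t^i$ of a local ring $A=R/I$, where $R$ is
regular with residue field $k$. The number $\mu(I)-\hgt I$, where $\mu$ denotes
the minimal number of generators, is the {\it deviation} of $A$. Rings of
deviation zero are complete intersections, and rings of deviation one are
{\it almost complete intersections} (a.c.i.).

The Poincar\'e series of a complete intersection is rational by Tate
\cite{Ta}, and so is that of every finitely generated module over it by
Gulliksen \cite{G74}. For arbitrary rings rationality fails, as was shown by
Anick \cite{An} (see also L\"ofwall and Roos \cite{LR}), and it fails for
Gorenstein rings by B{\o}gvad \cite{Bo}. For an a.c.i. the results known to us
are all positive. The series is rational in embedding codepth at most $3$ and
for rings one link from a complete intersection \cite{AKM}. Under conditions on
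the residue field it is rational for Cohen-Macaulay a.c.i. of codimension $4$
\cite{KP}, for the Huneke-Ulrich a.c.i. \cite{Ku}, and for rings defined by
$n+1$ general quadrics in $n$ variables \cite{DG}. These results leave open
whether the Poincar\'e series of every a.c.i. is rational. We answer this
question in the negative.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero. For some $n$ there are polynomials
$f_1,\dots,f_{n+1}$ such that
$$A=k[x_1,\dots,x_n]_{(x_1,\dots,x_n)}/(f_1,\dots,f_{n+1})$$
is an Artinian local ring and $P_A(t)$ is transcendental over $\QQ(t)$.
\end{theorem}

To state the result behind Theorem~\ref{main}, let $\sW$ be the
$\QQ(t)$-vector space spanned by $1$ and by the series $1/P_A(t)$, where $A$
runs through the Artinian local $k$-algebras with residue field $k$ and
deviation at most one. By a {\it quadratic Hopf algebra} we mean a quotient $G$
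of a tensor algebra $T(V)$, $\dim V<\infty$, by relations which are sums of
anticommutators $uv+vu$ with $u,v\in V$. We write $G(t)$ for its Hilbert
series.

\begin{theorem}\label{span}
Let $k$ be a field of characteristic zero. Then $1/G(t^3)\in\sW$ for every
quadratic Hopf algebra $G$ over $k$.
\end{theorem}

By \cite{An} and \cite{LR} there is a quadratic Hopf algebra with
transcendental Hilbert series. Hence Theorem~\ref{span} implies
Theorem~\ref{main}. Tensoring with copies of $k[x,y]/(x,y)^2$ and adjoining
variables, we get

\begin{corollary}
In characteristic zero there are Cohen-Macaulay local rings with
transcendental Poincar\'e series of every dimension and of every positive
deviation.
\end{corollary}

\begin{remark}
The proof constructs a finite list of Artinian a.c.i. and shows that at least
one of them has a transcendental series. It does not say which one. The number
of variables is large, and the equations need not be homogeneous. We make no
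claim in positive characteristic.
\end{remark}

In Section 2 we attach a differential graded (DG) algebra to any graded
submodule $\omega$ of the first Koszul homology $H$ of a graded a.c.i. It
determines the Poincar\'e series of the DG ring $N(\omega)$ obtained from the
Koszul complex by killing $\omega$. When $H$ is a suitable direct sum and
$\omega$ is cut out by linear conditions which mix the summands, this series
involves $G(t^3)$ (Proposition~\ref{glue}). In Section 3 we follow the series
when we divide by a parameter. In Section 4 we construct an a.c.i. to which
Proposition~\ref{glue} applies, and we pass from $N(\omega)$ back to an
ordinary a.c.i. by perturbing the equations. This proves Theorem~\ref{span}
when the relations of $G$ are squares. The reduction to that case is given in
the appendix.

Several ingredients have predecessors. Koszul cycles were expressed through
derivatives by Herzog \cite{He}, and Herzog and Huneke \cite{HH} used this to
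control products; Proposition~\ref{model} is in the same spirit. The
computation in Proposition~\ref{glue} follows the method of Lemaire \cite{Le}
and L\"ofwall \cite{Lo}. A class of degree two with non-zero square, which is
our basic building block, occurs in Kustin's study \cite{Ku} of the
Huneke-Ulrich rings.

\subsection{Background}

Throughout, $k$ has characteristic zero and $R$ is a positively graded
polynomial ring over $k$ with irrelevant ideal $\mm$. Poincar\'e series are
taken at $\mm$. DG rings are graded-commutative, and $M[1]$ is $M$ with
homological degrees raised by one. For a DG module $M$ over a DG ring $N$ we
put $P^N_M=\sum_i\dim\Ext^i_N(M,k)\,t^i$ and $P_N=P^N_k$. We write $F\equiv F'$
if $F-F'\in\QQ(t)$. For $w\in N_0$, let $N\kos w=N\oplus N\varepsilon$ with
$\partial\varepsilon=w$. A {\it parameter} of a ring is an element of $\mm$
which lowers its dimension. We use the following standard change of rings
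formulas, cf. \cite{Av}.

\begin{lemma}\label{change}
Let $N$ be a DG quotient of a Koszul complex over $R$ (for instance a quotient
ring of $R$).

(i) If $w\in\mm$ is not in $\mm^2+\ker(R\to H_0(N))$, then
$P^N_L=(1+t)P^{N\kos w}_L$ for every finitely generated
$H_0(N\kos w)$-module $L$.

(ii) Let $N=\oplus_{j\ge0}N^{(j)}$ be an additional grading, and let
$X\in N^{(1)}$ be an element as in (i) such that $X:N^{(j)}\to N^{(j+1)}$ is
bijective for $j\ge1$. If $M$ is the cone of $X:N^{(0)}\to N^{(1)}$, then
$$\frac{1+t}{P_N}=\frac{1-tP^{N^{(0)}}_M}{P_{N^{(0)}}}\,,\qquad
\frac{P^N_L}{P_N}=\frac{P^{N^{(0)}}_L}{P_{N^{(0)}}}$$
for every finitely generated $H_0(N^{(0)})$-module $L$.

(iii) {\rm (Shamash \cite{Sh})} If $N$ is a ring and $h\in\mm\cdot\ann L$ is a
non-zero divisor, then $P^{N/(h)}_L=P^N_L/(1-t^2)$.
\end{lemma}

To see (ii), note that $N\kos X$ has homology only for $j=0,1$. Hence it is
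quasi-isomorphic to the trivial extension $N^{(0)}\ltimes M$, and (ii) follows
from (i) and Gulliksen's formula \cite{G72} for trivial extensions.

Let $f=(f_1,\dots,f_c)$ be an {\it a.c.i. sequence}, i.e. a sequence of
homogeneous elements of $\mm$ generating an ideal of height $c-1$. Put
$B=R/(f)$. Let $K=K(f)$ be the Koszul complex, with $\partial e_i=f_i$, and let
$H=H(f)=H_1(K)$. Then $H_i(K)=0$ for $i\ge2$, and $H$ is a twist of the
canonical module of $B$. So $H$ satisfies $S_2$, and all its associated primes
have dimension $\dim B$. By a {\it cycle} we mean a cycle $z=\sum z_ie_i$ in
$K_1$, and we call the $z_i$ its {\it entries}. The product of two cycles is a
boundary. Contracting it with $e_i^*$ we get
\begin{equation}\label{sym}
z_i\,[z']=z'_i\,[z]\quad\text{in }H.
\end{equation}
If $E\subset B$ is an ideal with $\dim E<\dim B$, then $EH=0$. Since boundaries
have entries in $(f)$, it follows that
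\begin{equation}\label{small}
E\ \text{ is annihilated by the entries of every cycle.}
\end{equation}
We call $f$ {\it minimal} if $f\subset\mm^2$ and all cycles have entries in
$\mm$.

For a submodule $\omega\subset H$, let $Z_\omega$ be the module of cycles with
class in $\omega$, and put
$$\fa_\omega=Z_\omega\oplus K_{\ge2},\qquad N(\omega)=K/\fa_\omega .$$
The map $\fa_\omega\to\omega[1]$ is a quasi-isomorphism. The DG ring
$N(\omega)$ has $H_0=B$ and $H_1=H/\omega$. In particular $N(H)$ is
quasi-isomorphic to $B$.

Finally, let $A$ be an augmented graded-commutative DG algebra of finite type.
Then $\Ext_A(k,k)$ is the cohomology of the dual of the bar construction, a DG
tensor algebra on the shifted dual of the augmentation ideal. It is a Hopf
algebra, functorially in $A$, and it is free over each of its Hopf subalgebras
\cite{MM}.

\section{An algebra structure on the first Koszul homology}

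Let $f$ be an a.c.i. sequence, and let $x_j$ be the variables of $R$. Let
$\Omega$ be the free graded-commutative $K$-algebra on symbols $dx_j$ of
homological degree $1$ and $de_i$ of homological degree $2$. It carries the de
Rham differential $d$. Let $L$ be multiplication by the internal degree, and
extend $\partial$ to $\Omega$ by
$$\partial(dx_j)=Lx_j,\qquad \partial(de_i)=Le_i-df_i .$$
Then $\partial^2=0$ and $\partial d+d\partial=L$. Hence $(\Omega,\partial)$ is
a semifree resolution of $k$ over $K$. We write $M_\Omega=M\otimes_K\Omega$.

For a graded submodule $\omega\subset H$ put $\bar A(\omega)=\omega_\Omega[2]$.
Define a $B_\Omega$-linear map
$$\psi:\bar A(\omega)\to B_\Omega,\qquad\psi([z])=\sum z_i\,de_i .$$
It is a chain map, since $\sum z_i\,df_i=-\sum f_i\,dz_i$. So the product
$uv=\psi(u)v$ makes $A(\omega)=k\oplus\bar A(\omega)$ an associative DG
algebra, which acts through $\psi$ on $M_\Omega$ for every $B$-module $M$. Up
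to this point we have not used the height of $(f)$. By \eqref{sym} the product
is graded-commutative. Put $U(\omega)=\Ext_{A(\omega)}(k,k)$. Its augmentation
ideal $U(\omega)^+$ vanishes in degrees less than $3$.

\begin{proposition}\label{model}
For $B$-modules $M$ there is a natural isomorphism
$$\Ext_{N(\omega)}(M,k)\simeq\Ext_{A(\omega)}(M_\Omega,k).$$
\end{proposition}

\begin{proof}
Write $\fa=\fa_\omega$ and $N=N(\omega)$. By base change,
$\Ext_N(M,k)=\Ext_{N_\Omega}(M_\Omega,k)$. Adjoin to $\Omega$ an exterior
variable $\varepsilon$ with $\partial\varepsilon=1$. The DG subalgebra
$\Omega\oplus\varepsilon\,\fa\Omega$ maps quasi-isomorphically onto
$N_\Omega=\Omega/\fa\Omega$. For $m\in\fa\Omega$ put
$$v(m)=dm-\varepsilon Lm,$$
and let $\sV$ be the set of these elements. We have
$\partial v(m)=-v(\partial m)$. As $L$ is bijective on $\fa\Omega$, we get
$\Omega\oplus\varepsilon\,\fa\Omega=\Omega\oplus\sV$ as complexes. If $m$ has
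homological degree $a$, then $v(m)v(m')=v(n)$, where $n\in\fa\Omega$ is given
by
$$Ln=Lm\cdot dm'+(-1)^{a+1}dm\cdot Lm' .$$
Indeed this formula gives $dn=dm\,dm'$. So $k\oplus\sV$ is a DG subalgebra, and
$k\oplus\sV\to N_\Omega$ is a quasi-isomorphism.

Let $\pi:\fa\Omega\to\omega_\Omega[1]$ be the natural quasi-isomorphism. We
claim that $\pi\,d(\fa^2\Omega)=0$. It suffices to consider a product $zz'$ of
two cycles. Modulo $K_{\ge2}\Omega$ we have
$d(zz')=\sum(z_iz'-z'_iz)\,de_i$, so the claim follows from \eqref{sym}.

By the claim, $\pi(m\,dm')=(-1)^{a+1}\pi(dm\cdot m')$, and therefore
$\pi(n)=(-1)^{a+1}dm\cdot\pi(m')$. The image of $dm$ in $B_\Omega$ is
$\psi(\pi(m))$. Hence $v(m)\mapsto\pi(m)$, suspended once, defines a
quasi-isomorphism of DG algebras $k\oplus\sV\to A(\omega)$, and the action of
$k\oplus\sV$ on $M_\Omega$ factors through it.
\end{proof}

\begin{corollary}\label{inert}
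Let $f$ be minimal and $N=N(\omega)$. Let $M$ be a finitely generated
$B$-module which is annihilated by the entries of every cycle. Then
$\Ext_N(M,k)\simeq U(\omega)\otimes\Ext_K(M,k)$ as $U(\omega)$-modules. In
particular $P_N=U(\omega)(t)\,P_K$, the series $P^N_M/P_N$ is rational, and
$\Ext^i_N(M,k)\to\Ext^i_K(M,k)$ is bijective for $i\le2$.
\end{corollary}

\begin{proof}
The ideal $\bar A(\omega)$ annihilates $M_\Omega$ and $k_\Omega$, so
Proposition~\ref{model} gives the isomorphism. The series $P^K_M$ and $P_K$ are
rational, because $\Ext_K(M,k)$ is a finitely generated module over a
polynomial ring of cohomology operators (\cite{G74}, \cite{AB}).
\end{proof}

Let $v_1,\dots,v_s$ be non-zero vectors spanning a vector space $V$. Let the
rows of a $\rho\times s$ matrix $(\kappa_{jl})$ be a basis of the linear
relations among them, and put
\begin{equation}\label{G}
G=T(V)/(v_1^2,\dots,v_s^2).
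\end{equation}
A homogeneous $B$-linear map $\zeta:\omega\to k$ is a functional on
$\bar A(\omega)_2$ which vanishes on boundaries. It therefore defines an
element of $U(\omega)^3$, which we also denote by $\zeta$.

\begin{proposition}\label{glue}
Let $f$ be minimal, and homogeneous for a second grading of $R$ by non-negative
{\rm weights}, such that $H$ lies in positive weights. Suppose that
$H=H_1\oplus\dots\oplus H_s$, and let $\zeta_l:H_l\to k$ be non-zero
bihomogeneous functionals of weight one. Suppose that the pairs
$(H_l,\zeta_l)$ are permuted transitively by bigraded automorphisms of $K$, and
that
\begin{itemize}
\item[(a)] $\zeta_l^2=0$ in $U(H_l)$, and
\item[(b)] $\Ext^i_B(k,k)\cdot\zeta_l=0$ in $\Ext^i_B(H,k)$ for $i=1,2$.
\end{itemize}
Put $\lambda_j=\sum_l\kappa_{jl}\zeta_l$ and
$\lambda=(\lambda_1,\dots,\lambda_\rho):H\to C=k^\rho$. If $N=N(\ker\lambda)$,
then
$$\frac1{P_N}\equiv\frac1{P_B}+\frac{1+t}{t\,P_K}\cdot\frac1{G(t^3)}\,.$$
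\end{proposition}

\begin{proof}
By \eqref{sym}, the entries of a cycle in $H_l$ annihilate $H_{l'}$ for
$l'\ne l$. So $\bar A(H)$ is the direct product of the $\bar A(H_l)$. The dual
bar construction $\sU$ of $A(H)$ is therefore the free product of the dual bar
constructions $\sU_l$ of the $A(H_l)$. With $U_l=U(H_l)$ we get
\begin{equation}\label{free}
1/U(H)(t)=1-s+s/U_1(t).
\end{equation}

The surjection $\lambda_\Omega:\bar A(H)\to C_\Omega[2]$ vanishes on products,
and $C_\Omega$ has zero differential. So $\bar A(\ker\lambda)$ is
quasi-isomorphic to the DG algebra $\bar A(H)\oplus C_\Omega[1]$, in which
$\lambda_\Omega$ is added to the differential and all products with
$C_\Omega[1]$ are zero. Hence $U=U(\ker\lambda)$ is the cohomology of a free
product $\sU'=\sU*T(W)$. Here $W$ is dual to $C_\Omega[2]$, so that
$W(t)=\rho t^2P_K$, and up to sign the differential of $w\in W$ is
$w\circ\lambda_\Omega$. The lowest part of $W$ is $C^*$, and its basis is sent
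to $\lambda_1,\dots,\lambda_\rho$.

We first simplify this differential. Under the identifications
$$U(H)^+=\Ext_{A(H)}(\bar A(H),k)=\Ext_B(H,k),$$
which hold up to shifts, the classes of the $w\circ\lambda_\Omega$ lie in the
image $\sum_j\Ext_B(k,k)\lambda_j$ of $\Ext_B(C,k)$. The algebra $\Ext_K(k,k)$
is generated in degrees $1$ and $2$. So by Corollary~\ref{inert} the
$U(H)$-module $\Ext_B(k,k)$ is generated by $1$ and by products of elements of
degrees $1$ and $2$. By (b) the image is thus $\sum_jU(H)\lambda_j$. These
classes vanish in the cohomology of $\sU*T(C^*)$. After a change of free
generators we may therefore assume that the differential is zero on the part of
$W$ of higher degree.

Next we show that each $U_l\to U$ is injective. Choose $g\in V^*$ with
$g(v_l)\ne0$ for all $l$. Define $\sU\to\sU_1$ on the factor $\sU_l$ as the
given isomorphism, followed by multiplication by $g(v_l)^a$ in weight $a$. This
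map sends $\lambda_j$ to $g(\sum_l\kappa_{jl}v_l)\zeta_1=0$. So it extends to
$\sU'$, and it restricts to an isomorphism on each $\sU_l$. This gives the
injectivity. It follows that $U$ is free over $U_l$.

Now consider the exact sequence of DG left modules
$$0\to\bigoplus_l\sU'\otimes_{\sU_l}\sU_l^+\to\sU'^{\,+}\to\sU'\otimes W\to0 .$$
By freeness, the cohomology of the first term is
$\oplus_lU\otimes_{U_l}U_l^+$. The connecting map has degree one. Its image $J$
is the $U$-submodule generated by the elements
$(\kappa_{jl}\otimes\zeta_l)_l$, $1\le j\le\rho$. Counting dimensions and using
\eqref{free}, we get
\begin{equation}\label{count}
\frac1{U(t)}=\frac1{U(H)(t)}-W(t)+\frac{1+t}{t}\cdot\frac{J(t)}{U(t)}\,.
\end{equation}

Let $S\subset U$ be the Hopf subalgebra generated by the $\zeta_l$. By (a) the
algebras $U_l$ and $S$ are free over $k[\zeta_l]/(\zeta_l^2)$. So the submodule
generated by $1\otimes\zeta_l$ is $U/U\zeta_l$. Hence $J=U\otimes_SJ_0$, where
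$J_0\subset\oplus_lS/S\zeta_l$ is generated by the rows of $(\kappa_{jl})$. By
exactness, and since $U$ is free over $S$, the module $J_0$ is the kernel of
the multiplication map $\oplus_lS/S\zeta_l\to S^+$. This says that the linear
relations $\lambda_j$ and the squares $\zeta_l^2$ generate all relations among
the $\zeta_l$. Thus $S\simeq G$, with generators in degree $3$, and
$$\frac{J(t)}{U(t)}=\frac{J_0(t)}{G(t^3)}
=\frac{st^3}{1+t^3}-1+\frac1{G(t^3)}\,.$$
We conclude by \eqref{count} and Corollary~\ref{inert}.
\end{proof}

\section{Dividing by parameters}

The rings of Section 4 are not Cohen-Macaulay, so we must divide by parameters
which are zero divisors. We begin with ordinary rings, where no grading is
needed.

\begin{proposition}\label{artin}
If $B$ is a local quotient of $R_\mm$ of deviation at most one, then
$1/P_B\in\sW$.
\end{proposition}

\begin{proof}
Let $B$ first be any local quotient of $R_\mm$. Suppose that $x\in\mm$, $m\ge1$
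and $0:x^m=0:x^{m+1}=E\ne B$. Then $X-x$ is regular on $B[X]/(Xx^m)$, with
quotient $B/(x^{m+1})$. Apply Lemma~\ref{change}(ii) to $B[X]/(Xx^m)$, for
which $M\simeq(B/E)[1]$, and then Lemma~\ref{change}(i) to $X-x$. We get
\begin{equation}\label{levin}
1/P_{B/(x^{m+1})}=(1-t^2-t^3P^B_E)/P_B .
\end{equation}
We also get that $P_L/P_k$ is the same over $B$ and over $B/(x^{m+1})$ whenever
$xL=0$.

We now use induction on $d=\dim B$, the case $d=0$ being the definition of
$\sW$. Take a parameter $x$, take $m$ and $E$ as above, and put
$\theta=x^{m+1}$, $\alpha=1/P_B$ and $\beta=P^B_E/P_B$. By \eqref{levin} and
induction,
\begin{equation}\label{first}
(1-t^2)\alpha-t^3\beta\in\sW .
\end{equation}

To get a second relation, let $B'=B[u,v]/(uv+\theta)$. It is $B$-free with
basis $1,u^i,v^i$ $(i\ge1)$, and in $B'$ we have
$0:u=0:u^2=vE[v]\simeq E[v]$. By Lemma~\ref{change}(iii),
$$\frac1{P_{B'}}=\frac{1-t}{1+t}\,\alpha,\qquad
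\frac{P^{B'}_{E[v]}}{P_{B'}}=\frac\beta{1+t},\qquad
\frac{P^{B'}_{E}}{P_{B'}}=\beta .$$
In $B''=B'/(u^2)=(B/\theta^2)[v]\oplus(B/\theta)u$ we have
$0:v=0:v^2=Eu\simeq E$. The ring $B''/(v^2)=B[u,v]/(u^2,v^2,uv+\theta)$ has
dimension $d-1$ and deviation at most one. Applying \eqref{levin} twice, we
find
\begin{equation}\label{second}
1/P_{B''/(v^2)}=(1-t)^2(1-t^2)\alpha-(2-t)t^3\beta\in\sW .
\end{equation}
Since $(1-t)^2\ne2-t$, the relations \eqref{first} and \eqref{second} give
$\alpha\in\sW$.
\end{proof}

For the DG rings $N(\ker\lambda)$ we use Corollary~\ref{inert} instead.

\begin{definition}\label{adm}
Let $f$ be a minimal a.c.i. sequence, and let $\lambda:H\to C=k^\rho$ be a
homogeneous surjection, with $C$ concentrated in one internal degree. The pair
$(f,\lambda)$ is {\rm admissible} if, for every graded ideal $E\subset B$ with
$\dim E<\dim B$, the composition
$$E\to B\to H[2]\to C[2]$$
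is zero in the derived category of $K$. Here $B\to H[2]$ comes from the
triangle $H[1]\to K\to B$.
\end{definition}

Let $\theta$ be a homogeneous parameter of $B$. Let $\nu:H(f,\theta)\to M$ be a
homogeneous $R$-linear map whose composition with $H(f)\to H(f,\theta)$ has
kernel $\ker\lambda$. Over $R[X]$ the module $H(f,X\theta)$ is graded by the
degree in $X$. It equals $H(f)$ in degree zero and $H(f,\theta)$ in each
positive degree. Let $\omega^\sharp$ be the submodule which is $\ker\lambda$ in
degree zero and $\ker\nu$ in each positive degree, and put
$N^\sharp=N(\omega^\sharp)$.

\begin{lemma}\label{cut}
If $(f,\lambda)$ is admissible and $N=N(\ker\lambda)$, then
$1/P_{N^\sharp}\equiv(1-t)/P_N$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is surjective, so that $C\subset M$. We apply
Lemma~\ref{change}(ii) to $N^\sharp$, for which $N^{(0)}=N$. The map
$N^{(0)}\to N^{(1)}$ induces $B\to B/\theta$ on $H_0$ and $C\subset M$ on
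$H_1$. So its cone has homology only in degree one, and this homology is an
extension of $\theta B$ by $M/C$. The cone of $K(f)\to K(f,\theta)$ is
quasi-isomorphic to $K[1]$ and maps to this cone. Since
$H(f,\theta)/H(f)=0:_B\theta$ maps onto $M/C$, the induced map on first
homology is surjective. Hence the cone is quasi-isomorphic to $(B/E)[1]$ for a
graded ideal $E\subset0:_B\theta$.

We have $\dim E<\dim B$. By \eqref{small} and Corollary~\ref{inert}, the series
$P^N_E/P_N$ is rational and $\Ext^2_N(E,C)=\Ext^2_K(E,C)$. By admissibility and
the triangle $C[1]\to N\to B$, the inclusion $E\to B$ lifts to $N$ in the
derived category of $N$. As $E\subset\mm B$, it induces zero on $\Tor^N(-,k)$.
Therefore
$$P^N_{B/E}=P^N_B+tP^N_E=1+\rho t^2P_N+tP^N_E .$$
Now Lemma~\ref{change}(ii) gives
$(1+t)/P_{N^\sharp}=(1-t^2P^N_{B/E})/P_N\equiv(1-t^2)/P_N$.
\end{proof}

Let $h$ be a homogeneous parameter of $B$. For $m\gg0$ the complexes $K(f)$ and
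$K(f,h^m)$ agree up to the degree of $C$. So $\lambda$ extends uniquely to a
homogeneous map $\lambda_m:H(f,h^m)\to C$.

\begin{corollary}\label{deep}
If $(f,\lambda)$ is admissible, then
$1/P_{N(\ker\lambda_m)}\equiv(1-t^2)/P_{N(\ker\lambda)}$ for $m\gg0$.
\end{corollary}

\begin{proof}
Take $m$ so large that $0:h^{m-1}=0:h^m$ in $B$. Form $N^\sharp$ with
$\theta=h^{m-1}$ and $\nu=\lambda_{m-1}$. Its homology modules are
$B[X]/(Xh^{m-1})$ and $C[X]$. The element $X-h$ is regular on both of them and
on the terms of $N^\sharp$. So $N^\sharp\kos(X-h)$ is quasi-isomorphic to
$N^\sharp/(X-h)$. The latter is a quotient of $K(f,h^m)$ of the form
$N(\omega)$. It has first homology $C$, and it agrees with $N(\ker\lambda)$ up
to the degree of $C$. Hence $\omega=\ker\lambda_m$, and we conclude by
Lemmas~\ref{cut} and \ref{change}(i).
\end{proof}

\section{Almost complete intersections over unions of coordinate spaces}

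We fix $v_1,\dots,v_s$ and $(\kappa_{jl})$ as in \eqref{G}, with $\rho\ge1$.

Let $\mathcal I$ be the disjoint union of sets $S_1,\dots,S_\rho$ with $4$
elements each and sets $J_1,\dots,J_s$ with $2s+4$ elements each. Put
$n=|\mathcal I|$, $q_i=x_ix_i'$ and
$$Q=k[x_i,x_i'\mid i\in\mathcal I]/(q_i\mid i\in\mathcal I).$$
This is a reduced complete intersection. Its components are the
$n$-dimensional spaces $L_\sigma$, $\sigma\subset\mathcal I$, with coordinates
$x_i'$ $(i\in\sigma)$ and $x_i$ $(i\notin\sigma)$.

Let $\Delta_l$ be the union of the $L_\sigma$ for which $\sigma$ differs from
$J_l$ in at most three elements. Two different $\Delta_l$ meet in codimension
at least $4s+2$. Call the coordinates of $L_{J_l}$ the {\it inner} variables
for $l$, and the remaining ones {\it outer}. The ideal $I_l$ of $\Delta_l$ is
generated by the products of four distinct outer variables. Its annihilator
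$\nn_l$ is generated by the products of $n-3$ distinct inner variables. The
ring $Q/I_l$ is Cohen-Macaulay, since it is free over $k[x_i+x_i']$ on the
products of at most three distinct outer variables. So $\Hom(\nn_l,Q)=Q/I_l$ by
Gorenstein duality. The monomials $\xi_j=\prod_{i\in S_j}x_i'$ lie in every
$I_l$.

Let $P_l\subset L_{J_l}$ be a general linear subspace of dimension $4$. At a
non-zero point of $P_l$ at most three inner variables vanish. So $\nn_l$ is the
unit ideal there, and the point lies on no other $\Delta_{l'}$. Let
$y_l=(y_{l1},\dots,y_{l4})$ be four general linear combinations of the monomial
generators of $\nn_l$. They have no common zero on $P_l-\{0\}$.

Let $\phi_l$ be a matrix with four rows whose columns are homogeneous
generators of the syzygies of $y_l$ over $Q$. We include the columns
$(\xi_j,0,0,0)$, $1\le j\le\rho$, among them. Let $a_l$ be a column of new
variables, and let $b_{lj}$ be the variable which corresponds to
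$(\xi_j,0,0,0)$. Put
$$g_l=(g_{l1},\dots,g_{l4})=\phi_l\,a_l .$$
We make all choices for $l=1$ and transport them by a cyclic permutation of the
$J_l$ of order $s$.

Let $R$ be the polynomial ring in the $x_i$, the $x_i'$, the entries of the
$a_l$ and one more variable $\tau$. We consider the sequence
$$f=(\tau^2,\ (q_i)_{i\in\mathcal I},\ g_1,\dots,g_s),\qquad B=R/(f).$$
Give $x_i,x_i',\tau$ degree one, and give the entries of the $a_l$ positive
degrees such that all entries of the $g_l$ are forms of the same degree. The
{\it weight} is the number of factors from the $a_l$. Put
$Q_0=Q[\tau]/(\tau^2)$. The relation $y_l\cdot g_l=0$ over $Q$ gives a cycle
$z_l$ of weight one, whose entries at $g_l$ are $y_l$. Let $\delta$ be the
common degree of the $z_l$.

\begin{lemma}\label{base}
The sequence $f$ is a minimal a.c.i. sequence, and
$H=H_1\oplus\dots\oplus H_s$ with $H_l$ supported over $\Delta_l$. The module
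$H_l$ is zero in weight zero, and it is $(Q_0/I_lQ_0)\,z_l$ in weight one.
\end{lemma}

\begin{proof}
Consider a torus orbit in $\Spec Q$ of codimension $h\le3$. Along it the ideal
$\nn_l$ needs at most $\max(1,h)$ generators. So four general elements fail to
generate $\nn_l$ only in codimension at least $5-\max(1,h)$ in the orbit. Hence
$(y_l)$ and $\nn_l$ agree at all primes of height at most $3$.

For a prime $\fp$ of $Q$ put $\mu(\fp)=\sum_l\mu((y_l)_\fp)$. If $\fp$ is a
generic point of some $\Delta_l$, then $\mu(\fp)=1$. At every other prime we
have $\mu(\fp)\le\hgt\fp$. If $\fp$ lies on two of the $\Delta_l$, then even
$\mu(\fp)\le4s\le\hgt\fp-2$.

Let $r$ be the number of variables in the $a_l$. The fibre of $\Spec B/(\tau)$
over $\fp$ is an affine space of dimension $r-4s+\mu(\fp)$. So
$\dim B=n+r-4s+1$, which means that $f$ is an a.c.i. sequence. The components
of this dimension correspond to the components of the $\Delta_l$. Two of them
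which lie over different $\Delta_l$ meet in codimension at least two. Since $H$
satisfies $S_2$, it splits as claimed.

In weight zero $K$ is a resolution of $Q_0$. In weight one its first homology
is the kernel of the transpose of $\oplus_l\phi_l$ over $Q_0$. This kernel is
$\oplus_l\Hom_Q((y_l),Q_0)=\oplus_l\Hom_Q(\nn_l,Q_0)=\oplus_lQ_0/I_lQ_0$.
Minimality follows, because cycles of higher weight have entries of positive
weight.
\end{proof}

Let $\zeta_l:H_l\to k$ be the bihomogeneous functional with $\zeta_l(z_l)=1$,
and define $\lambda:H\to C$ as in Proposition~\ref{glue}.

\begin{lemma}\label{test}
Conditions (a) and (b) of Proposition~\ref{glue} hold. Moreover, let $f'$ be
obtained from $f$ by adding part of a system of parameters of $B$ (possibly
empty) consisting of forms of sufficiently large degree. Then $f'$, with the
extension of $\lambda$, is admissible.
\end{lemma}

\begin{proof}
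Fix $l$, and let $T$ be the coordinate ring of $P_l$, a polynomial ring in four
variables. Let $K^\circ$ be the Koszul complex of $g_1,\dots,g_s$ over
$T[a_1,\dots,a_s]$, and put $B^\circ=H_0(K^\circ)$ and $H^\circ=H_1(K^\circ)$.
We have a map $K\to K^\circ$ which sends to zero the variable $\tau$ and the
basis elements belonging to $\tau^2$ and to the $q_i$. It sends $z_{l'}$ to
zero for $l'\ne l$. Let $z$ be the image of $z_l$.

In weight one $K^\circ$ is a map $T^{4s}\to T^r$. Outside the origin it has
constant rank $4s-1$, and its kernel is $Tz$. So its cokernel $B^\circ_{(1)}$
is locally free outside the origin and has depth at least $2$. In particular it
is torsion-free.

In weight two $K^\circ$ is a complex $F_2\to F_1\to F_0$ of free $T$-modules.
Outside the origin, $K^\circ$ is locally the tensor product of the exterior
algebra on $z$ with a Koszul complex on variables. So $F_2\to F_1$ is
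injective, and $B^\circ_{(1)}z\to H^\circ_{(2)}$ is bijective outside the
origin. Its source has depth at least $2$, and its target lies in $F_1/F_2$,
which has positive depth. Hence it is bijective. We have shown that
\begin{equation}\label{cyclic}
B^\circ\to H^\circ,\quad1\mapsto z,\qquad
\text{is an isomorphism in weights at most $2$ of $H^\circ$.}
\end{equation}

(a) Form $\Omega^\circ$ and $A(H^\circ)$ from $K^\circ$. In weight one the
homology of $A(H^\circ)$ is spanned by $z$. Since $\Omega^\circ$ resolves $k$,
the homology of $B^\circ\otimes_{K^\circ}\Omega^\circ$ in weight one is then
also one-dimensional. It is spanned by $\psi(z)$, because $\psi(z)$ is the
image of $dz$ and $\partial\,dz=\delta z$. By \eqref{cyclic}, the homology of
$A(H^\circ)$ in weight two has basis $\psi(z)z=z^2$. So the bar construction of
$A(H^\circ)$ is exact in weight two, and the class dual to $z$ has square zero.
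Its pullback along $A(H_l)\to A(H^\circ)$ is $\zeta_l$.

(b) The spaces $\Ext^1_B(k,k)$ and $\Ext^2_B(k,k)$ lie in the subalgebra
generated by classes dual to the variables and to the members of $f$. Those of
weight zero have internal degree $1$ or $2$. Their products with $\zeta_l$ lie
in $\Ext^{>0}_{Q_0}(Q_0/I_lQ_0,k)$, which vanishes in internal degrees less
than $4$. Those of weight one come from $\Ext_{B^\circ}(k,k)$, since the
entries of $g_1,\dots,g_s$ generate the ideal of $B^\circ$ minimally. Their
products with $\zeta_l$ come from the part of weight two of
$\Ext^{>0}_{B^\circ}(H^\circ,k)$, which is zero by \eqref{cyclic}.

For the last statement, assume that the added forms have degree greater than
$\delta+n$. Then $f'$ is minimal. Put $B'=R/(f')$. Let $K^\bullet$ be the
quotient of $K^\circ$ by all elements of weight at least $2$ or of degree
greater than $\delta$. Its homology consists of $B^\bullet=H_0(K^\bullet)$ and
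$H_1(K^\bullet)=kz$. The map $K(f')\to K^\bullet$ induces $\zeta_l$ on first
homology. So the map $B'\to k[2]$ defined by $\zeta_l$ factors through
$B^\bullet$.

Let $E\subset B'$ be a graded ideal of smaller dimension, and let $e\in E$ have
degree at most $\delta$. By \eqref{small} we have $y_{l1}e=0$ in $B'$. For
degree reasons this holds already in $B$. Since $T\oplus B^\circ_{(1)}$ is
torsion-free, $e$ maps to zero in $B^\bullet$. So $E\to B^\bullet$ is zero for
every $l$, and admissibility follows.
\end{proof}

The next lemma provides the perturbation of the equations. Put
$\theta=\sum_ly_{l1}$. This form is non-zero on each component of each
$\Delta_l$ and vanishes on the other components of $\Spec Q$. So it is a
parameter of $B$, and $0:_Q\theta=\cap_lI_l$. Let $d=\dim B$. By local duality,
$D=H^{d-1}_\mm(B/\theta)$ is, up to a twist, the graded $k$-dual of
$H(f,\theta)$.

\begin{lemma}\label{form}
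There are linearly independent socle elements $p_1,\dots,p_\rho\in D$ and a
homogeneous $R$-linear map $\gamma:K_1\to\tau D$, which is non-zero only on
basis elements belonging to the $q_i$, such that
$$\gamma(z)=\sum_j\lambda_j(z)\,p_j\qquad\text{for every cycle $z$ of $K$.}$$
\end{lemma}

\begin{proof}
For a cycle $u$ of $K(f,\theta)$, write $u_\theta$ for its entry at $\theta$.
In weight zero, $u\mapsto u_\theta$ identifies $H(f,\theta)$ with
$(\cap_lI_l)Q_0$. This ideal contains the $\xi_j$ and is zero in degrees less
than $4$. Let $p_j(u)$ be the coefficient of $\xi_j$ in $u_\theta$. Then the
$p_j$ are linearly independent socle elements of $D$.

Fix $l$ and $j$. Choose $i\in S_j$, independently of $l$, and write
$\xi_j=x_i'\eta$. Let $\Pi$ be the coordinate subspace of $\Spec R$ whose
coordinates are $b=b_{lj}$, the three variables in $\eta$, and the inner
variables for $l$ with index outside $S_j$. Let $\Pi'\supset\Pi$ have the
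further coordinates $x_i$ and $x_i'$. The only members of $(f,\theta)$ which do
not vanish on $\Pi'$ are
$$q_i=x_ix_i',\qquad g_{l1}=b\,x_i'\eta,\qquad\theta=y_{l1}=x_i\chi .$$
Here $\chi$ is a non-zero scalar times the product of the inner variables with
index outside $S_j$. All three vanish on $\Pi$. So restricting the entry at
$q_i$ to $\Pi$ defines a bihomogeneous linear map
$\varrho:H(f,\theta)\to k[\Pi]$. Restricting the equation $\partial u=0$ to
$\Pi'$, we find
$$\varrho(z_l)=-b\eta\chi,\qquad\varrho(z_{l'})=0\ \ (l'\ne l),\qquad
\varrho(u)=-\chi\cdot(u_\theta/x_i')|_\Pi\ \ \text{for $u$ of weight zero.}$$

Let $\gamma_{lj}\in D$ send $u$ to the coefficient of $b\eta^2\chi^2$ in
$\varrho(u)$. Let $z$ be a cycle of $K$, with entry $z_i$ at $q_i$. Then
$(z_i\gamma_{lj})(u)$ is the coefficient of $b\eta^2\chi^2$ in
$\varrho(z)\varrho(u)$. Only the part of $z$ of weight one and the part of $u$
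of weight zero contribute. Since $u_\theta/x_i'$ has order at least
$3=\deg\eta$, the coefficient is $\zeta_l(z)p_j(u)$. Thus
$z_i\gamma_{lj}=\zeta_l(z)p_j$.

The $\gamma_{lj}$ all have the same degree. They are annihilated by $\tau$, and
$D$ is free over $k[\tau]/(\tau^2)$, so they lie in $\tau D$. For each $j$, let
$\gamma$ send the basis element belonging to the chosen $q_i$, $i\in S_j$, to
$\sum_l\kappa_{jl}\gamma_{lj}$. Let it send the other basis elements to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
By Proposition~\ref{squares} of the appendix we may assume that $G$ has the
form \eqref{G}. If $\rho=0$, then $G(t)$ is rational, so let $\rho\ge1$. Let
$B$ and $\lambda$ be as above, and put $N=N(\ker\lambda)$.
Proposition~\ref{glue} applies by Lemmas~\ref{base} and \ref{test}, and
$1/P_B\in\sW$ by Proposition~\ref{artin}. It therefore suffices to show that
$1/P_N\in\sW$.

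Choose a homogeneous system of parameters $h_1,\dots,h_{d-1}$ of $B/\theta$
which does not involve $\tau$. For $m_1\ll\dots\ll m_{d-1}$, all large, put
$$f'=(f,h_1^{m_1},\dots,h_{d-1}^{m_{d-1}}),\qquad B'=R/(f').$$
Let $\lambda'$ be the extension of $\lambda$, and let $N'=N(\ker\lambda')$. By
Lemma~\ref{test} and Corollary~\ref{deep}, the pair $(f',\lambda')$ is
admissible and
\begin{equation}\label{step1}
1/P_{N'}\equiv(1-t^2)^{d-1}/P_N .
\end{equation}

The module $D$ is the direct limit of the modules $B'/\theta$, suitably
twisted. Choose $a$ with $\mm^a\gamma=0$. The equalities $\mm^a\gamma=0$,
$\mm p_j=0$ and $\gamma(z)=\sum\lambda_j(z)p_j$ amount to finitely many
relations, so they hold at a finite stage. For large $m_i$ we thus get a
homogeneous map $\gamma':K_1\to\tau(B'/\theta)$ and linearly independent socle
elements $p'_j\in B'/\theta$ which satisfy the same equalities. Extend
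$\gamma'$ by zero to the other basis elements of $K_1(f',\theta)$. It induces a
map
$$\nu:H(f',\theta)\to B'/\theta .$$
It vanishes on cycles of degree at least $a+2$, and for large $m_i$ the cycles
of $K(f')$ of degree at most $\max(a+1,\delta)$ are cycles of $K$. So the
composition of $\nu$ with $H(f')\to H(f',\theta)$ is $\sum\lambda'_jp'_j$,
which has kernel $\ker\lambda'$. Let $\omega^\sharp\subset H(f',X\theta)$ and
$N^\sharp$ be defined by $\nu$ as in Section 3. By Lemma~\ref{cut},
\begin{equation}\label{step2}
1/P_{N^\sharp}\equiv(1-t)/P_{N'} .
\end{equation}

It remains to replace $N^\sharp$ by a ring. Write $f^\sharp=(f',X\theta)$ and
$B^\sharp=R[X]/(f^\sharp)$. Let $\partial$ be the differential of
$K(f^\sharp)$, and let $e_\tau$ be the basis element belonging to $\tau^2$.
Lift $X\gamma'$ to a linear map $\partial':K_1(f^\sharp)\to\tau XR[X]$ which is
zero on all basis elements other than those belonging to the $q_i$. In each
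positive $X$-degree $B^\sharp$ equals $B'/\theta$. So $\omega^\sharp$ is
exactly the kernel of the map $H(f^\sharp)\to B^\sharp$ induced by $\partial'$.
With a new variable $w$, put
$$\widetilde B=R[X,w]\big/\big(\partial e+w\,\partial'e\mid
e\in K_1(f^\sharp)\big).$$
The perturbation is divisible by the nilpotent element $\tau$. So
$\widetilde B$ has the same dimension as $B^\sharp[w]$, and hence deviation at
most one.

We claim that a cycle $z$ of $K(f^\sharp)$ lifts to a cycle for
$\partial+w\partial'$ if and only if $[z]\in\omega^\sharp$. If it lifts, the
coefficient of $w$ shows that $\partial'z=0$ in $B^\sharp$. Conversely, suppose
that $\partial'z=0$ in $B^\sharp$. Since $B^\sharp$ is free over
$k[\tau]/(\tau^2)$ and $\partial'z$ is divisible by $\tau$, we can write
$\partial'z=\tau\,\partial z'+r\tau^2$. Then
$$(\partial+w\partial')(z-w\tau z'-wre_\tau)=-w^2\tau\,\partial'z' .$$
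The right side is a multiple of $w^2\tau^2$, so it can be removed by adding a
multiple of $w^2e_\tau$. This proves the claim.

Let $\widetilde N$ be the perturbed Koszul complex, divided by its cycles in
degree one and by all its terms of higher degree. It is quasi-isomorphic to
$\widetilde B$, and $w$ is regular on its two terms. By the claim,
$\widetilde N/w\widetilde N=N^\sharp$. So
$P_{\widetilde B}=(1+t)P_{N^\sharp}$ by Lemma~\ref{change}(i). Together with
\eqref{step1} and \eqref{step2} this gives
$$\frac1{P_{\widetilde B}}\equiv
\frac{(1-t)(1-t^2)^{d-1}}{1+t}\cdot\frac1{P_N}\,.$$
The left side lies in $\sW$ by Proposition~\ref{artin}. Hence $1/P_N\in\sW$.
\end{proof}

\section{Appendix: Hopf algebras defined by squares}

Here we prove the reduction used in the proof of Theorem~\ref{span}. Brackets
are graded commutators, so $[u,v]=uv+vu$ in degree one.

\begin{proposition}\label{squares}
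For every quadratic Hopf algebra $G$ there is an algebra $G'$ of the form
\eqref{G} such that $1/G'(t)\equiv1/G(t)$.
\end{proposition}

\begin{proof}
We use two standard constructions, cf. \cite{Le}. Let $F\subset G$ be a
subalgebra generated by elements of degree one. It is a Hopf subalgebra, so $G$
is free over it. If $F$ is also a Hopf subalgebra of a connected Hopf algebra
$F'$, then the amalgamated product $G'=G*_FF'$ satisfies
\begin{equation}\label{amalgam}
1/G'(t)=1/G(t)+1/F'(t)-1/F(t).
\end{equation}
If $D:F\to G$ is an odd derivation of degree one, let $G'$ be obtained by
adjoining a generator $w$ with relations $[w,h]=Dh$ for the generators $h$ of
$F$. Then
\begin{equation}\label{hnn}
1/G'(t)=1/G(t)-t/F(t).
\end{equation}
Indeed $G'$ is the direct sum of the spaces $Gwb_1wb_2\cdots wb_m$, $m\ge0$,
where the $b_i$ run through a basis of $G$ as a left $F$-module. In particular,
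adjoining $w$ with a single relation $[w,v]=0$, where $v$ has degree one,
changes $1/G(t)$ by a rational function.

We first arrange that every relation is a single bracket. Let
$r=\sum_i[u_i,v_i]$ be a relation. For each $i$, adjoin $p_i'$ with
$[p_i',u_i]=0$ and put $p_i=p_i'+v_i$. Then adjoin $c_i'$ with $[c_i',p_i]=0$
and put $c_i=c_i'+u_i$. The new relations imply $[c_i,p_i]=[u_i,v_i]$. The
$c_i$ generate a free algebra $F$, as we see by setting all generators other
than the $c_i'$ equal to zero. So by \eqref{hnn} we may adjoin $w$ with
$[w-p_i,c_i]=0$ for all $i$. Modulo the new relations, $r$ equals the single
bracket $[w,\sum_ic_i]$. All new relations are single brackets, and each step
changes $1/G(t)$ by a rational function.

Now let $[u,u']$ be a relation. With $v=u+u'$ and $v'=u-u'$ it reads
$v^2=v'^2$. In the Lie algebra generated by $v$ and $v'$, all brackets of
length three then vanish. So the subalgebra $F$ generated by $v$ and $v'$ has a
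rational Hilbert series, and $v^2$ is central in $F$. Let $F'=F\oplus Fw$ be
given by
$$[w,v]=[w,v']=0,\qquad w^2=-v^2 .$$
By \eqref{amalgam}, passing to $G*_FF'$ changes $1/G(t)$ by a rational
function. These three relations, together with $v^2=v'^2$, span the same space
as the four squares $(w\pm v)^2$ and $(w\pm v')^2$.

After treating each relation in this way, all relations are squares $v_l^2$ of
non-zero vectors. The algebra is the free product of the subalgebra generated
by the $v_l$ and a free algebra. Removing the free factor changes $1/G(t)$ by a
multiple of $t$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{An} D. J. Anick, A counterexample to a conjecture of Serre,
{\em Ann. of Math.} 115 (1982), 1--33.

\bibitem{Av} L. L. Avramov, Infinite free resolutions, in {\em Six lectures on
commutative algebra}, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, Homological algebra modulo a
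regular sequence with special attention to codimension two, {\em J. Algebra}
230 (2000), 24--67.

\bibitem{AKM} L. L. Avramov, A. R. Kustin and M. Miller, Poincar\'e series of
modules over local rings of small embedding codepth or small linking number,
{\em J. Algebra} 118 (1988), 162--204.

\bibitem{Bo} R. B{\o}gvad, Gorenstein rings with transcendental
Poincar\'e-series, {\em Math. Scand.} 53 (1983), 5--15.

\bibitem{DG} R. Diethorn, S. G\"unt\"urk\"un, A. Hardesty, P. Mete,
L. \c{S}ega, A. Sobieska and O. Veliche, Homological properties of rings
defined by $n+1$ general quadrics in $n$ variables, arXiv:2602.09939.

\bibitem{G72} T. H. Gulliksen, Massey operations and the Poincar\'e series of
certain local rings, {\em J. Algebra} 22 (1972), 223--232.

\bibitem{G74} T. H. Gulliksen, A change of ring theorem with applications to
Poincar\'e series and intersection multiplicity, {\em Math. Scand.} 34 (1974),
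167--183.

\bibitem{He} J. Herzog, Canonical Koszul cycles, {\em Aportaciones Mat. Notas
Investigaci\'on} 6 (1992), 33--41.

\bibitem{HH} J. Herzog and C. Huneke, Ordinary and symbolic powers are Golod,
{\em Adv. Math.} 246 (2013), 89--99.

\bibitem{Ku} A. R. Kustin, Huneke-Ulrich almost complete intersections of
Cohen-Macaulay type two, {\em J. Algebra} 174 (1995), 373--429.

\bibitem{KP} A. R. Kustin and S. M. Palmer Slattery, The Poincar\'e series of
every finitely generated module over a codimension four almost complete
intersection is a rational function, {\em J. Pure Appl. Algebra} 95 (1994),
271--295.

\bibitem{Le} J.-M. Lemaire, {\em Alg\`ebres connexes et homologie des espaces
de lacets}, Lecture Notes in Math. 422, Springer, 1974.

\bibitem{Lo} C. L\"ofwall, On the subalgebra generated by the one-dimensional
elements in the Yoneda Ext-algebra, in Lecture Notes in Math. 1183, Springer,
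1986, 291--338.

\bibitem{LR} C. L\"ofwall and J.-E. Roos, Cohomologie des alg\`ebres de Lie
gradu\'ees et s\'eries de Poincar\'e-Betti non rationnelles, {\em C. R. Acad.
Sci. Paris} 290 (1980), A733--A736.

\bibitem{MM} J. W. Milnor and J. C. Moore, On the structure of Hopf algebras,
{\em Ann. of Math.} 81 (1965), 211--264.

\bibitem{Sh} J. Shamash, The Poincar\'e series of a local ring,
{\em J. Algebra} 12 (1969), 453--470.

\bibitem{Ta} J. Tate, Homology of Noetherian rings and local rings,
{\em Illinois J. Math.} 1 (1957), 14--27.

\end{thebibliography}
}

\end{document}
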